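# The Stein perturbation theorem from a single identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbour, Čekanavičius and Xia showed that Stein's method passes from a well-understood Stein operator to any small perturbation of it. They solve the perturbed Stein equation up to a defect, estimate the defect, and convert the result into two distance bounds. We derive their theorem and both bounds from a one-line identity. The defect never has to be estimated. When the distance is known to be finite, as it is for uniformly bounded test functions, the bounds need no series and no solution of the perturbed equation. We also make two necessary corrections to the printed statements.

## 1. Known results and what is new

The perturbation method was introduced for the Poisson operator by Barbour and Xia [3] and developed by Barbour and Čekanavičius [2]. Its general form is Theorem 2.1 of Barbour, Čekanavičius and Xia [1], together with the distance bounds in their Theorems 2.4 and 2.5. Later versions, such as [8, Lemma 3.1], [5, Section 2] and [9, Section 2], are special cases that refer back to [1] for the argument. I know of no simpler proof in the literature than that of [1].

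This note proves all three results, using no lemma from [1] or elsewhere. The new step is to integrate the *unperturbed* Stein equation against the *difference* of the two measures being compared. This has two effects.

1. The difference has mass zero, so all centring constants vanish. This removes the computation of the defect and both supporting lemmas of [1].
2. The perturbation term is itself a test function, of smaller norm. It contributes at most a fixed fraction of the distance being estimated, and can be moved to the left side. This replaces the Neumann series in the distance bounds whenever the distance is finite.

The series is part of the *statement* of Theorem 2.1, so we keep it there, and for that result the gain is only shorter algebra.

Absorbing a small multiple of the unknown is an old device. It is familiar from perturbation bounds for Markov chains (Seneta [7]) and from recursive arguments in Stein's method (Bolthausen [4]). Comparing distributions through the difference of their Stein operators is also standard; see [6]. What I claim as new is the resulting proof of this theorem, the weaker hypotheses it allows, and the corrections in Section 5.

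## 2. Statement

All functions are real and measurable on a Polish space $\mathcal X$, and $\rho(f)=\int f\,d\rho$. Let $\pi_0$ be a probability measure with support $\mathcal X_0$. Split $f-\pi_0(f)$ into its parts on and off the support:
$$
P_0f=(f-\pi_0(f))\mathbf 1_{\mathcal X_0},\qquad Rf=(f-\pi_0(f))\mathbf 1_{\mathcal X_0^c}.
$$

Let $(E,\|\cdot\|)$ be a normed space of $\pi_0$-integrable functions. Let $(\mathcal G,\|\cdot\|_{\mathcal G})$ be a normed space of functions, and let $\mathcal G_0$ consist of those that vanish off $\mathcal X_0$. Let $\mathcal A_0,\mathcal A_1$ be linear operators from $\mathcal G$ to functions on $\mathcal X$, and put $U=\mathcal A_1-\mathcal A_0$. We assume the following.

* **The unperturbed equation is solvable.** There is a linear map $S:E\to\mathcal G_0$ with $\mathcal A_0Sf=P_0f$ and $\|Sf\|_{\mathcal G}\le A\|f\|$.
* **$\mathcal A_1$ is a Stein operator for $\pi_1$.** Here $\pi_1$ is a finite signed measure of mass $1$ that integrates every $f\in E$, and $\pi_1(\mathcal A_1g)=0$ for all $g\in\mathcal G$.
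* **The perturbation is small.** The operator $T=US$ maps $E$ into $E$, and $\gamma=\|T\|<1$.

All of these are hypotheses of [1], where $E$ is written $\overline{\mathcal F}$ and $S$ is written $\mathcal A_0^{-1}P_0$.

Let $\pi$ be the probability measure to be approximated. It integrates the functions in $E$, as it must for the distance below to be defined. Put
$$
\nu=\pi-\pi_1,\qquad D=\sup_{\|f\|\le1}|\nu(f)|,\qquad 
\kappa=\sup_{\|f\|\le1}\pi(|Rf|)+\sup_{\|f\|\le1}|\pi_1|(|Rf|).
$$
In the notation of [1], $D=d_{\overline{\mathcal F}}(\pi,\pi_1)$ and $\kappa=\kappa(\pi,\mathcal X_0^c)+\kappa(\pi_1,\mathcal X_0^c)$. If $\mathcal X_0=\mathcal X$, then $R=0$ and $\kappa=0$.

**Theorem.**

**(a)** ([1, Theorem 2.1].) *Let $E$ be complete. Then $B=S\sum_{j\ge0}(-T)^j:E\to\mathcal G_0$ is well defined, and*
$$
\|B\|\le\frac A{1-\gamma},\qquad \|UB\|\le\frac\gamma{1-\gamma}.
$$
*For $f\in E$ we have, on $\mathcal X_0$,*
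$$
\mathcal A_1Bf-(f-\pi_1(f))=c(f):=\pi_1(f)-\pi_0(f)+\pi_0(UBf).
$$
*If $\mathcal X_0=\mathcal X$, then $c(f)=0$, so $B$ is a right inverse of $\mathcal A_1$ on $\{f\in E:\pi_1(f)=0\}$.*

**(b)** ([1, Theorem 2.4].) *Suppose that $E$ is complete or that $D<\infty$. If $|\pi(\mathcal A_1Sf)|\le\varepsilon\|Sf\|_{\mathcal G}$ for all $f\in E$, then*
$$
D\le\frac{A\varepsilon+\kappa}{1-\gamma}.
$$

**(c)** ([1, Theorem 2.5], with the boundary term corrected.) *Keep the hypotheses of (b). Let $\mathcal H$ be a family of functions with $0<H=\sup_{h\in\mathcal H}\|h\|_\infty<\infty$. For each $h\in\mathcal H$, let $g_h\in\mathcal G$ satisfy $\mathcal A_0g_h=P_0h$ and $Ug_h\in E$, with $g_h=Sh$ when $h\in E$. Suppose that*
$$
\gamma_{\mathcal H}=H^{-1}\sup_{h\in\mathcal H}\|Ug_h\|<\infty,\qquad \sup_{h\in\mathcal H}|\pi(\mathcal A_1g_h)|\le H\varepsilon_1 .
$$
*Then, with $\kappa_{\mathcal H}=\sup_{h\in\mathcal H}|\nu(Rh)|\le 2H|\nu|(\mathcal X_0^c)$,*
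$$
\sup_{h\in\mathcal H}|\nu(h)|\le H\varepsilon_1+H\gamma_{\mathcal H}\frac{A\varepsilon+\kappa}{1-\gamma}+\kappa_{\mathcal H}.
$$

The condition $D<\infty$ is usually immediate. If $\|f\|_\infty\le F\|f\|$ on $E$, then $D\le F(1+|\pi_1|(\mathcal X))$. This covers the three norms used in [1]: $\|f\|_\infty$, $\|f\|_\infty+\|f'\|_\infty$ and the $\ell^1$ norm.

## 3. Proof

Suppose that $\mathcal A_0g=P_0h$. Since $\mathcal A_1=\mathcal A_0+U$ and $P_0h=h-\pi_0(h)-Rh$,
$$
\mathcal A_1g=h+Ug-\pi_0(h)-Rh. \tag{1}
$$

**Proof of (a).** Since $\|T^jf\|\le\gamma^j\|f\|$, the series $u=\sum_{j\ge0}(-T)^jf$ converges in $E$, and
$$
u+Tu=f,\qquad \|u\|\le\frac{\|f\|}{1-\gamma}. \tag{2}
$$
The norm bounds follow from $Bf=Su$ and $UBf=Tu$. Identity (1), with $h=u$ and $g=Su$, gives
$$
\mathcal A_1Bf=f-\pi_0(u)\quad\text{on }\mathcal X_0 .
$$
This is the asserted formula, because $u=f-UBf$. If $\mathcal X_0=\mathcal X$, integrating it against $\pi_1$ gives $0=\pi_1(f)-\pi_0(u)=c(f)$. ∎

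**Proof of (b).** Suppose that $h$ is bounded or lies in $E$, and that $Ug\in E$. Then every term of (1) is integrable for both $\pi$ and $\pi_1$. Integrate (1) against $\nu$. Since $\nu(1)=0$ and $\pi_1(\mathcal A_1g)=0$,
$$
\nu(h)+\nu(Ug)=\pi(\mathcal A_1g)+\nu(Rh). \tag{3}
$$
We may assume that $K=A\varepsilon+\kappa$ is finite. Taking $h=f\in E$ and $g=Sf$ in (3) gives
$$
|\nu(f+Tf)|\le K\|f\|. \tag{4}
$$

If $D<\infty$, then (4) gives $|\nu(f)|\le K+\gamma D$ whenever $\|f\|\le1$. Hence $D\le K+\gamma D$, which is the claim.

If instead $E$ is complete, apply (4) to the function $u$ of (2). This gives $|\nu(f)|\le K\|u\|\le K\|f\|/(1-\gamma)$. ∎

**Proof of (c).** By (3) with $g=g_h$,
$$
|\nu(h)|\le H\varepsilon_1+H\gamma_{\mathcal H}D+\kappa_{\mathcal H}.
$$
Insert the bound from (b). ∎

This completes the proof. Nothing below is needed for it.

## 4. Comparison with the original proof

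| Result | Steps in [1] | Steps here |
|---|---|---|
| Theorem 2.1 | Sum the series. Solve an auxiliary equation for $\mathcal A_0+P_0U$. Restore $(I-P_0)U$. Expand under $\pi_1$ to compute $c(f)$. | Sum the series and substitute it in (1). |
| Theorem 2.4 | Use Theorem 2.1 and a four-term formula for $c(f)$. Bound $c(f)$ (Lemma 2.2). Expand again under $\pi$ (Lemma 2.3). Bound $\pi(\mathcal A_1Bf)$ through the series. | Integrate (1) against $\nu$ and absorb $\gamma D$. |
| Theorem 2.5 | Expand a second series, bound each iterate, sum, and apply Lemma 2.3. | Insert (b) in (3). |

When $D<\infty$, the proofs of (b) and (c) do not use (a). They also yield more than the original argument, in three ways.

**The perturbed equation need not be solvable.** Let $\mathcal X=\mathbb R/\mathbb Z$, and let $\pi_0=\pi_1$ be Lebesgue measure. Let $E=\mathcal G$ be the real trigonometric polynomials with the supremum norm. Put
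$$
\mathcal A_0=S=P_0,\qquad (Vf)(x)=f(2x),\qquad \mathcal A_1=(I-\tfrac14V)P_0 .
$$
Then $T=-\frac14VP_0$, so $\gamma\le\frac12$. Also $D\le2$, so (b) applies. However, $\mathcal A_1$ kills constants and doubles the degree of every other polynomial. Thus $\mathcal A_1g=\cos2\pi x$ has no solution in $\mathcal G$, and $B$ does not exist.

**Seminorms and nonlinear choices of solution are allowed.** Let $\|\cdot\|$ be a seminorm with $D<\infty$. By scaling, $|\nu(v)|\le D\|v\|$ still holds on $E$. Suppose that for each $f$ with $\|f\|\le1$ there is some $g\in\mathcal G$ with $Ug\in E$ and
$$
\mathcal A_0g=P_0f,\qquad \|Ug\|\le\gamma,\qquad |\pi(\mathcal A_1g)|\le\delta .
$$
Then (3) gives $D\le(\delta+\kappa)/(1-\gamma)$. This covers the Wasserstein distance between measures with finite first moments, for which [1, Example 3.3] modifies the framework.

**There is also a lower bound.** Put $\delta=\sup_{\|f\|\le1}|\pi(\mathcal A_1Sf)|$, and suppose that $D$ and $\kappa$ are finite. Reading (3) in both directions gives
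$$
\frac{\delta-\kappa}{1+\gamma}\le D\le\frac{\delta+\kappa}{1-\gamma}.
$$

## 5. The theorem has the full strength of the original

Our statement differs from the printed ones in three places. The first difference is only notational. In the other two, the printed statements are false if read literally.

### 5.1 The minimum in Theorem 2.4

In place of $\kappa$, [1] has
$$
\varepsilon'=\min\bigl\{2F\bigl(\pi(\mathcal X_0^c)+|\pi_1|(\mathcal X_0^c)\bigr),\ \kappa\bigr\},\qquad F=\sup_{\|f\|\le1}\|f\|_\infty .
$$
Since $|Rf|\le2\|f\|_\infty\mathbf 1_{\mathcal X_0^c}$, the second entry never exceeds the first. So $\varepsilon'=\kappa$, and (b) is exactly the printed bound.

### 5.2 Completeness

The paper [1] sums the Neumann series without stating that $E$ is complete. We used completeness only for this same convergence. Our proof therefore applies whenever the series defining $B$ converges in $E$.

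Some such assumption is necessary. In the circle example above, keep $\mathcal A_0=S=P_0$, but take $\mathcal A_1=I-V$. Give $E=\mathcal G$ the norm
$$
\|f\|=|\hat f(0)|+\sum_{k\ne0}\frac{|\hat f(k)|}{|k|},
$$
where $\hat f(k)$ are the Fourier coefficients. To match the convention of [1], set $\|f\|=\infty$ outside $E$.

Now $T=-VP_0$ doubles every frequency, so $\gamma=\frac12$. Also $A=1$, Lebesgue measure is invariant under doubling, and $E$ is a determining class. Thus all the printed hypotheses hold.

But $(\mathcal A_1g)(0)=0$ for every $g$. Hence $\mathcal A_1g=\cos2\pi x$ has no solution, contrary to the literal Theorem 2.1. Moreover, the point mass $\pi=\delta_0$ has $\varepsilon=\kappa=0$ although $D>0$, contrary to the literal Theorem 2.4.

For (b), our alternative hypothesis $D<\infty$ is the weakest possible, because any finite bound on $D$ implies it.

### 5.3 The boundary term in Theorem 2.5

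With our $\varepsilon$ in place of their $\varepsilon_2$, the printed bound is
$$
\sup_{h\in\mathcal H}|\nu(h)|\le H\Bigl\{\varepsilon_1+\frac{\gamma_{\mathcal H}A\varepsilon}{1-\gamma}+\frac{\kappa}{1-\gamma}\Bigr\}. \tag{5}
$$
Its proof in [1] replaces the term $\kappa\|h\|$ from their Lemma 2.3 by $\kappa H$. This is justified if $\mathcal X_0=\mathcal X$, or if $\|h\|\le H$ on $\mathcal H$. In both cases (c) gives (5):

* If $\mathcal X_0=\mathcal X$, then $\kappa=\kappa_{\mathcal H}=0$ and the two bounds coincide. Every application of Theorem 2.5 in [1] is of this kind.
* If $\mathcal H\subset E$ and $\|h\|\le H$ on $\mathcal H$, then $\gamma_{\mathcal H}\le\gamma$ and $\kappa_{\mathcal H}\le H\kappa$. The boundary terms in (c) then total at most $H\gamma\kappa/(1-\gamma)+H\kappa=H\kappa/(1-\gamma)$.

Without some restriction, (5) is false. Take
$$
\mathcal X=\{0,1\},\qquad \pi_0=\pi_1=\delta_0,\qquad \pi=\delta_1,\qquad \mathcal H=\{\mathbf 1_{\{1\}}\}.
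$$
Let $E=\mathcal G=\mathbb R^2$ with $\|f\|=4\|f\|_\infty$. Here $P_0=0$, so we may take $\mathcal A_0=\mathcal A_1=S=0$. Then $H=1$, $\kappa=\frac12$ and $\gamma=\gamma_{\mathcal H}=\varepsilon=\varepsilon_1=0$, so (5) reads $1\le\frac12$. In the same example $\kappa_{\mathcal H}=1$, and (c) holds with equality.
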